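# Uniqueness and symmetry of the bipolaron from the parallelogram law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Lieb and Seiringer proved that, for small Coulomb repulsion, the Pekar–Tomasevich bipolaron has a unique minimizer up to translations and phase, and that this minimizer is rotation invariant. We give a short proof. The energy is a quadratic form minus the squared norm of a quadratic map. The parallelogram law then shows that centered minimizing sequences are Cauchy, which gives existence, uniqueness and symmetry at once. The only polaron results we quote are the classical one-particle theorems of Lieb and Lions. The nondegeneracy that we need is proved in full.

## 1. The theorem

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$. For real functions on $\mathbb R^3$, the Coulomb inner product is
$$
\langle\sigma,\tau\rangle_c=\iint\frac{\sigma(x)\tau(y)}{|x-y|}\,dx\,dy ,
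$$
with norm $\|\cdot\|_c$. For complex-valued $\psi\in H^1(\mathbb R^3\times\mathbb R^3)$ put
$$
n_\psi(x)=\frac12\int\big(|\psi(x,y)|^2+|\psi(y,x)|^2\big)\,dy,\qquad
W[\psi]=\iint\frac{|\psi(x,y)|^2}{|x-y|}\,dx\,dy .
$$
We call $\psi$ a *state* if $\|\psi\|=1$. The Pekar–Tomasevich energy and its infimum over states are
$$
\mathcal E_U[\psi]=\|\nabla\psi\|^2+U\,W[\psi]-2\|n_\psi\|_c^2,\qquad e_U=\inf_{\|\psi\|=1}\mathcal E_U[\psi].
$$
This is the functional of [FLS], with $\rho_\psi=2n_\psi$ and with the coupling constant scaled to $\alpha=1/2$, as it is there.

**Theorem.** *There is $U_s>0$ such that, for $|U|<U_s$, the functional $\mathcal E_U$ has a minimizer, unique up to translations and multiplication by a constant phase. After a translation, it satisfies $\psi(\mathcal Rx,\mathcal Ry)=\psi(x,y)$ for all $\mathcal R\in O(3)$.*

### Previous work

For repulsion strengths $0\le U<U_s$, this is the main theorem of Frank, Lieb and Seiringer [FLS]. Theirs is the only proof I know of. Besides Lieb's theorem on the single polaron [Li], it uses:

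1. Lewin's existence and compactness theorem for the two-particle problem [Lw];
2. an auxiliary minimization over rotation invariant states, with its own existence proof;
3. an expansion around the auxiliary minimizers, and norm resolvent convergence of their Hessians;
4. an analysis of the limiting Hessian, based on Lenzmann's nondegeneracy theorem [Le].

Nondegeneracy was also proved by Wei and Winter [WW]. See [FLZ] for a recent extension to general Choquard equations.

### What is new

The contribution is a simpler proof. Items 1–3 are replaced by a short localization lemma and one algebraic identity, (10) below. Item 4 is replaced by Lemmas 1 and 2, which are proved directly, without Lenzmann's theorem or spherical harmonics.

We never use the two-particle Euler–Lagrange equation, nor a reduction to positive or exchange-symmetric states. Existence, and the case of small negative $U$, require no extra argument. As in [FLS], the constant $U_s$ is not explicit.

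### What is quoted

We use two classical facts about the one-particle functional
$$
\mathcal P[u]=\|\nabla u\|^2-\big\||u|^2\big\|_c^2,\qquad u\in H^1(\mathbb R^3),\quad\|u\|=1 .
$$

**(A)** (Lieb [Li].) Up to translations and phase, $\mathcal P$ has exactly one minimizer $f$. It is smooth, positive, radial and nonincreasing.

**(B)** (Lions [Lio, Section III].) Every minimizing sequence for $\mathcal P$ has a subsequence that, after translations, converges in $H^1$ to a minimizer.

Otherwise we use only textbook analysis. This includes the Hardy–Littlewood–Sobolev, Hardy and Hoffmann-Ostenhof inequalities (see [LL], [HH]), in the forms
$$
\|\sigma\|_c\le C\|\sigma\|_{L^{6/5}},\qquad
\int\frac{|u(x)|^2}{|x-a|}\,dx\le2\|u\|\,\|\nabla u\|,\qquad
2\|\nabla\sqrt{n_\psi}\|^2\le\|\nabla\psi\|^2. \tag{1}
$$

## 2. One particle

The Euler–Lagrange equation for $f$ is $hf=0$, where
$$
h=-\Delta-V,\qquad V=2f^2*|x|^{-1}-\lambda,\qquad \lambda=\|f^2\|_c^2-\mathcal P[f].
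$$
Scaling gives $\mathcal P[f]<0$, so $\lambda>0$. The potential $V$ is bounded and tends to $-\lambda$ at infinity, and $f>0$. By standard Schrödinger theory, $f$ and its derivatives decay exponentially, $h\ge0$, and $0$ is a simple isolated eigenvalue of $h$.

For a unit vector $\nu$, we have
$$
\partial_\nu f<0\quad\text{on }\ \Omega_\nu=\{x\cdot\nu>0\}. \tag{2}
$$
Indeed, on $\Omega_\nu$ we know that $\partial_\nu f\le0$, and Newton's theorem gives $h\,\partial_\nu f=f\,\partial_\nu V<0$. A zero of $\partial_\nu f$ in $\Omega_\nu$ would be a local maximum, where $h\,\partial_\nu f=-\Delta\partial_\nu f\ge0$.

**Lemma 1.** *There is $\theta\in(0,1)$ such that*
$$
4\|fv\|_c^2\le\theta\,\langle v,hv\rangle
$$
*for all real $v\in H^1(\mathbb R^3)$ orthogonal in $L^2$ to $f,\partial_1f,\partial_2f,\partial_3f$.*

This is a form of the nondegeneracy in [Le, WW, FLS]. Step 1 below is a Perron–Frobenius argument for odd functions, as in Ricaud [Ri]. Step 2 uses the scaling mode and a radial comparison, ideas found in [TM, Le, WW].

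*Proof.* Let $q(v)=\langle v,hv\rangle-4\|fv\|_c^2$. For real normalized $u$, expanding the square gives
$$
\mathcal P[u]-\mathcal P[f]=\langle u,hu\rangle-\|u^2-f^2\|_c^2 .
$$
Taking $u=(f+tv)/\|f+tv\|$ and letting $t\to0$, we find
$$
q(v)\ge0\quad\text{for all real } v\perp f. \tag{3}
$$
On the subspace in the lemma, $\langle v,hv\rangle^{1/2}$ is equivalent to the $H^1$ norm. By Rellich's theorem and the decay of $f$, the map $v\mapsto fv$ is compact from $H^1$ to $L^{6/5}$. So the best constant $\theta$ is attained, and $\theta\le1$ by (3). It remains to show that if $v$ lies in this subspace and $q(v)=0$, then $v=0$.

*Step 1: $v$ is radial.* Fix $\nu$, let $\bar x$ be the reflection of $x$ in the plane $\nu^\perp$, and let $u(x)=\frac12(v(x)-v(\bar x))$ be the odd part of $v$. Since $q$ is reflection invariant, $q(v)=q(u)+q(v-u)$. Both terms are nonnegative by (3), so $q(u)=0$.

Write $u=u_+-u_-$, where $u_\pm\in H^1$ is the odd function equal to $\max(\pm u,0)$ on $\Omega_\nu$. Since $\langle u_+,hu_-\rangle=0$,
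$$
0=q(u_+)+q(u_-)+16\iint_{\Omega_\nu\times\Omega_\nu}(fu_+)(x)\,(fu_-)(y)\Big(\frac1{|x-y|}-\frac1{|x-\bar y|}\Big)dx\,dy .
$$
Odd functions are orthogonal to $f$, so $q(u_\pm)\ge0$. The kernel is strictly positive, so $u_+=0$ or $u_-=0$. Thus $u$ has one sign on $\Omega_\nu$. But
$$
2\int_{\Omega_\nu}u\,\partial_\nu f=\langle v,\partial_\nu f\rangle=0,
$$
and (2) forces $u=0$. Since $\nu$ was arbitrary, $v$ is radial.

*Step 2: $v=0$.* By (3), $v$ minimizes $q$ on $f^\perp$. Hence $hv=f\chi$, where $\chi=4(fv)*|x|^{-1}+\text{const}$. By elliptic regularity, $v\in H^2$, and $(v,\chi)$ is a smooth radial solution of
$$
hv=f\chi,\qquad-\Delta\chi=16\pi fv. \tag{4}
$$
This is the linearization of the system $-\Delta f=Vf$, $-\Delta V=8\pi f^2$, which is invariant under $(f,V)\mapsto\beta^2(f,V)(\beta\,\cdot)$. So
$$
(R,S)=(2f+x\cdot\nabla f,\ 2V+x\cdot\nabla V)
$$
also solves (4). Note that $R\in H^2$, $R(0)>0$ and $\langle f,R\rangle=\frac12$.

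Put $b=v(0)/R(0)$, $w=(v-bR)/f$ and $\xi=bS-\chi$. Replacing $v$ by $-v$ if necessary, assume $\xi(0)\ge0$. By (4),
$$
\operatorname{div}(f^2\nabla w)=f^2\xi,\qquad\Delta\xi=16\pi f^2w,\qquad w(0)=0.
$$
Integrating from the origin gives
$$
w(r)=\int_0^r\!\!\int_0^s\frac{t^2f(t)^2}{s^2f(s)^2}\,\xi(t)\,dt\,ds,\qquad
\xi(r)=\xi(0)+16\pi\int_0^r\!\!\int_0^s\frac{t^2f(t)^2}{s^2}\,w(t)\,dt\,ds .
$$
This is a linear Volterra system with nonnegative, locally bounded kernels. Its unique continuous solution is obtained by iteration, so $\xi\ge0$ everywhere. On the other hand, $hf=0$ gives
$$
\int f^2\xi=-\langle f,h(v-bR)\rangle=0.
$$
Hence $\xi=0$, so $w=0$ and $v=bR$. Finally $0=\langle f,v\rangle=b/2$, so $v=0$. ∎

## 3. Two particles

Let $F(x,y)=f(x)f(y)$ and $H=h_x+h_y$. Then $H\ge0$, and $0$ is a simple isolated eigenvalue of $H$ with eigenfunction $F$. Since $V$ is bounded, it follows that
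$$
\|\phi\|_{H^1}^2\le C\big(\langle\phi,H\phi\rangle+|\langle F,\phi\rangle|^2\big),\qquad\phi\in H^1(\mathbb R^6). \tag{5}
$$

Define a symmetric real-bilinear map by
$$
N(\psi,\phi)(x)=\frac12\operatorname{Re}\int\big((\bar\psi\phi)(x,y)+(\bar\psi\phi)(y,x)\big)\,dy-f(x)^2\operatorname{Re}\langle\psi,\phi\rangle,
$$
and write $N(\psi)=N(\psi,\psi)$. For a state, $N(\psi)=n_\psi-f^2$. In particular, $N(F)=0$.

The first term in $N(\psi,\phi)$ is bounded in modulus by $\sqrt{n_\psi}\sqrt{n_\phi}$, whose $L^{6/5}$ norm is at most $\|\psi\|\,\|\sqrt{n_\phi}\|_{L^3}$. So (1) and Sobolev's inequality give
$$
\|N(\psi,\phi)\|_c\le C\,\|\psi\|\,\|\phi\|_{H^1}. \tag{6}
$$

For a state $\psi$ we have $\langle\psi,H\psi\rangle=\|\nabla\psi\|^2-4\langle f^2,n_\psi\rangle_c+2\lambda$. Also $\mathcal E_0[F]=2\mathcal P[f]$. Completing the square therefore gives
$$
\mathcal E_U[\psi]=\mathcal E_0[F]+\langle\psi,H\psi\rangle+U\,W[\psi]-2\|N(\psi)\|_c^2. \tag{7}
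$$

Lemma 1 passes to two particles with the same constant.

**Lemma 2.** *If $d\in H^1(\mathbb R^6)$ and $\operatorname{Re}\langle(\nabla_x+\nabla_y)F,d\rangle=0$, then*
$$
8\|N(F,d)\|_c^2\le\theta\,\langle d,Hd\rangle .
$$

*Proof.* Put
$$
g_1(x)=\operatorname{Re}\int d(x,y)f(y)\,dy,\qquad g_2(x)=\operatorname{Re}\int d(y,x)f(y)\,dy,
$$
and let $g=\frac12(g_1+g_2)$ and $v=g-\langle f,g\rangle f$. Then $N(F,d)=fv$ and $v\perp f$, and the hypothesis says that $\langle\nabla f,v\rangle=0$. Since $hf=0$ and $h\ge0$,
$$
2\langle v,hv\rangle=2\langle g,hg\rangle\le\|h^{1/2}g_1\|^2+\|h^{1/2}g_2\|^2\le\|h_x^{1/2}d\|^2+\|h_y^{1/2}d\|^2=\langle d,Hd\rangle .
$$
The last inequality is Cauchy–Schwarz in the integrated variable. Now apply Lemma 1. ∎

As in [FLS], we remove translations by maximizing an overlap, here with the fixed function $F$. Let $F_a(x,y)=F(x+a,y+a)$. Call a state $\psi$ *centered* if
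$$
\langle F,\psi\rangle=\max_{a\in\mathbb R^3}|\langle F_a,\psi\rangle| .
$$
The overlap is continuous in $a$ and vanishes at infinity, so every state can be centered by a translation and a phase. For a centered state, $\operatorname{Re}\langle F_a,\psi\rangle$ is maximal at $a=0$. Hence
$$
\langle F,\psi\rangle\in\mathbb R,\qquad\operatorname{Re}\langle(\nabla_x+\nabla_y)F,\psi\rangle=0. \tag{8}
$$
Let $\mathcal S_U$ be the set of centered states with $\mathcal E_U[\psi]\le\mathcal E_U[F]$. It contains $F$, and $e_U=\inf_{\mathcal S_U}\mathcal E_U$.

**Lemma 3.** *The sets $\mathcal S_U$ with $|U|\le1$ are uniformly bounded in $H^1$. As $U\to0$,*
$$
e_U\to\mathcal E_0[F]\qquad\text{and}\qquad\sup_{\psi\in\mathcal S_U}\|\psi-F\|\to0 .
$$

*Proof.* For a state, (1) bounds both $W[\psi]$ and $\|n_\psi\|_c^2$ by $2\|\nabla\psi\|$. So $\mathcal E_U[\psi]\ge\|\nabla\psi\|^2-6\|\nabla\psi\|$ for $|U|\le 1$. This gives the $H^1$ bound, and hence $|\mathcal E_U-\mathcal E_0|\le C|U|$ on $\mathcal S_U$. By (1) again, every $\psi\in\mathcal S_U$ satisfies
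$$
\mathcal E_0[F]=2\mathcal P[f]\le2\mathcal P[\sqrt{n_\psi}]\le\mathcal E_0[\psi]\le\mathcal E_0[F]+C|U| .
$$
In particular, $e_U\to\mathcal E_0[F]$.

Let $U_k\to0$ and $\psi_k\in\mathcal S_{U_k}$. It suffices to show that a subsequence converges to $F$ in $L^2$. By the last display, $\sqrt{n_{\psi_k}}$ is a minimizing sequence for $\mathcal P$. By (A) and (B), along a subsequence there are translates $\phi_k$ of $\psi_k$ with $\sqrt{n_{\phi_k}}\to f$ in $H^1$.

Then $\|N(\phi_k)\|_c\to0$, and (7) with $U=0$ gives $\langle\phi_k,H\phi_k\rangle\to0$. The spectral gap of $H$ yields $|\langle F,\phi_k\rangle|\to1$. Since $\psi_k$ is centered, $\langle F,\psi_k\rangle\ge|\langle F,\phi_k\rangle|$. Therefore $\|\psi_k-F\|\to0$. ∎

## 4. Proof of the theorem

We claim that there are $\kappa>0$ and $U_s>0$ such that, for $|U|<U_s$ and all $\psi_+,\psi_-\in\mathcal S_U$,
$$
\mathcal E_U[\psi_+]+\mathcal E_U[\psi_-]-2e_U\ \ge\ \kappa\,\|\psi_+-\psi_-\|_{H^1}^2. \tag{9}
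$$

**The claim implies the theorem.** By (9), a minimizing sequence in $\mathcal S_U$ is Cauchy in $H^1$. Since $\mathcal E_U$ is continuous on $H^1$, its limit is a minimizer.

Every minimizer can be centered, and it then lies in $\mathcal S_U$. By (9), there is only one centered minimizer $\psi$. This is uniqueness up to translations and phase.

Finally, $\mathcal E_U$ and $F$ are invariant under $O(3)$. So $\psi(\mathcal Rx,\mathcal Ry)$ is also a centered minimizer, and it must equal $\psi(x,y)$.

**Proof of the claim.** For arbitrary $\phi\in H^1(\mathbb R^6)$, set
$$
\begin{aligned}
Q[\phi]&=\langle\phi,H\phi\rangle+U\,W[\phi]+(\mathcal E_0[F]-e_U)\|\phi\|^2,\\
J[\phi]&=Q[\phi]-2\|N(\phi)\|_c^2 .
\end{aligned}
$$
By (7), $J=\mathcal E_U-e_U\ge0$ on states. Both $Q$ and $N$ are quadratic, so $J[t\phi]\ge t^2J[\phi]$ for $0\le t\le1$. Hence $J[\phi]\ge0$ whenever $\|\phi\|\le1$.

Write $\psi_\pm=m\pm d$. Then $\|m\|\le1$, so $J[m]\ge0$. Moreover,
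$$
N(\psi_\pm)=N(m)+N(d)\pm2N(m,d).
$$
The parallelogram law, applied to $Q$ and to $\|\cdot\|_c^2$, gives the exact identity
$$
\frac{J[\psi_+]+J[\psi_-]}2=J[m]+Q[d]-8\|N(m,d)\|_c^2-2\big\langle2N(m)+N(d),\,N(d)\big\rangle_c . \tag{10}
$$

Let $o(1)$ denote quantities that tend to zero as $U\to0$, uniformly in $\psi_\pm\in\mathcal S_U$. By Lemma 3, $m$ and $d$ are bounded in $H^1$, while $\|m-F\|$ and $\|d\|$ are $o(1)$. We estimate the last three terms of (10).

- By Hardy's inequality and Lemma 3,
$$Q[d]=\langle d,Hd\rangle+o(1)\|d\|_{H^1}^2 .$$
- Since $N(m,d)=N(F,d)+N(m-F,d)$, the bound (6) gives
$$\|N(m,d)\|_c^2=\|N(F,d)\|_c^2+o(1)\|d\|_{H^1}^2 .$$
- Since $N(m)=N(m-F,m+F)$, the bound (6) gives $\|2N(m)+N(d)\|_c=o(1)$. It also gives $\|N(d)\|_c\le C\|d\|_{H^1}^2$. So the last term of (10) is $o(1)\|d\|_{H^1}^2$.

The conditions (8) are real-linear, so $d$ satisfies them and Lemma 2 applies. Thus (10) yields
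$$
\frac{J[\psi_+]+J[\psi_-]}2\ge(1-\theta)\langle d,Hd\rangle-o(1)\|d\|_{H^1}^2 . \tag{11}
$$
Since $\|\psi_+\|=\|\psi_-\|$, we have $\operatorname{Re}\langle m,d\rangle=0$. Since $\langle F,d\rangle$ is real,
$$
\langle F,d\rangle=\operatorname{Re}\langle F-m,d\rangle=o(1)\|d\| .
$$
So (5) gives $\langle d,Hd\rangle\ge(C^{-1}-o(1))\|d\|_{H^1}^2$. Inserting this in (11) proves (9) for small $|U|$. ∎
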